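\documentclass{amsart}
\usepackage{amscd,amssymb}

\newcommand\A{\mathbb A}
\renewcommand\P{\mathbb P}
\newcommand\Z{\mathbb Z}
\newcommand\Ga{{\mathbb G_a}}
\renewcommand\phi{\varphi}
\DeclareMathOperator\spec{Spec}
\DeclareMathOperator\Supp{Supp}
\DeclareMathOperator\Lie{Lie}

\newcommand\fm{{\mathfrak m}}
\newcommand\cB{{\mathcal B}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cO{{\mathcal O}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\bB{{\mathbf B}}
\newcommand\bG{{\mathbf G}}
\newcommand\bH{{\mathbf H}}
\newcommand\bQ{{\mathbf Q}}
\newcommand\bT{{\mathbf T}}
\newcommand\bU{{\mathbf U}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem*{remarks*}{Remarks}

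\title[The split unramified Grothendieck--Serre conjecture]{A short proof of the split unramified case of the Grothendieck--Serre conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a local ring of a scheme smooth over a discrete valuation ring, and let $\bG$ be a split reductive group scheme over $R$. We give a short proof that every generically trivial principal $\bG$-bundle over $R$ is trivial. This theorem is due to Fedorov under assumptions on a compactification, and to \v{C}esnavi\v{c}ius in general. Instead of fibering the scheme into smooth curves, we map it to an affine space and pull back along an explicit polynomial curve. The argument needs no Bertini theorem and is the same for all residue fields.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\bG$ be a reductive group scheme over a regular local ring $R$. Grothendieck and Serre~\cite{Gro,Ser} conjectured that a principal $\bG$-bundle over $R$ with a section over the fraction field has a section over $R$. For rings containing a field this is a theorem of Fedorov and Panin~\cite{FP,Pan}. In mixed characteristic, Fedorov~\cite[Thm.~1]{Fed} proved it for split $\bG$ and $R=\cO_{X,x}$, where $X$ is an integral scheme, flat and projective over an excellent discrete valuation ring, and $x$ is a closed point at which $X$ is smooth. He imposed two conditions on the closed fiber: (I)~its smooth locus is dense, and (II)~the non-regular points of $X$ form a subset of codimension at least two in it. We give a short proof of this theorem, in which projectivity, excellence, (I) and (II) play no role.

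More general theorems are now known. For unramified $R$, the conjecture was proved for quasi-split groups by \v{C}esnavi\v{c}ius~\cite{Ces}, for groups defined over the base by Guo and Liu~\cite{GL} and by Panin and Stavrova~\cite{PS}, for totally isotropic groups by \v{C}esnavi\v{c}ius and Fedorov~\cite{CF}, and recently for all reductive groups by Liu~\cite{Liu}. Thus our contribution is the proof, not the statement.

Even for split groups, these works depend on substantial geometric constructions. In~\cite{Fed,Ces,CF} one first fibers $X$ into smooth curves so that a given closed subset $Z$ becomes finite over the base, using Bertini theorems and weighted blow-ups. One then embeds $Z$ into a relative affine line. Over a finite residue field $Z$ may have too many points for this, and the curve has to be modified first. The proof in~\cite{Liu} starts from a result of~\cite{CF}. The proofs in~\cite{GL,PS} pass to an open subset of an affine space, extend the bundle by a purity theorem, and then invoke a further presentation theorem (in~\cite{PS}, only for finite residue fields).

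We obtain the curve and the embedding together, from one fiber product. Prime avoidance and the Chinese remainder theorem give a morphism $\phi\colon X\to\A^n$ that embeds $Z$ and is \'etale along $Z$, except over a small set $Y$ not containing $\phi(x)$. There may be no line through $\phi(x)$ that misses $Y$. However, there is always a \emph{polynomial curve} that does, if we allow it to return to $\phi(x)$ many times; it is given by formula~\eqref{eq:gamma}. The base change of $\phi$ to this curve is all that we need.

\subsection{Definitions and conventions}\label{sect:conv}
Throughout, $\Lambda$ is a discrete valuation ring or a field, $b$ is the closed point of $\spec\Lambda$, and $X_b$ is the fiber of a $\Lambda$-scheme $X$ over $b$. The residue field of a point $x$ is $k(x)$. The empty set has dimension $-1$.

A reductive group scheme over a local ring is \emph{split} if it has a split maximal torus. It is then a base change of a split reductive group scheme over $\Z$ \cite[Exp.~XXII, Prop.~2.2; Exp.~XXV, Thm.~1.1]{SGA3}. So we fix a split reductive $\Z$-group scheme $\bG$, a split maximal torus $\bT$, and a Borel subgroup $\bB\supset\bT$ with unipotent radical $\bU$. A \emph{$\bG$-bundle} is a right torsor for the \'etale topology; it is smooth and affine over its base, and it is trivial exactly when it has a section. It \emph{reduces} to a subgroup if it is induced from a bundle under that subgroup.

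Besides textbook algebraic geometry, we use the following standard facts.
\begin{enumerate}
\item[(A)] For a $\bG$-bundle $\cG$ over $S$, the quotient $\cG/\bB$ is a proper $S$-scheme, whose sections are the reductions of $\cG$ to $\bB$ \cite[Exp.~XXVI, Cor.~3.6, Lemme~3.20]{SGA3}.
\item[(B)] For a field $K$, the group $\bG(K)$ is generated by $\bT(K)$ and the $K$-points of the root subgroups, each of which is isomorphic to $\Ga$ over $\Z$ (Bruhat decomposition).
\item[(C)] The group $\bU$ is built by successive central extensions with kernel $\Ga$. In particular, $\bU$-bundles over affine schemes are trivial \cite[Exp.~XXVI, Prop.~2.1, Cor.~2.2]{SGA3}.
\item[(D)] Let $1\to\Ga\to\bH\to\bQ\to1$ be a central extension. A $\bQ$-bundle over $S$ lifts to an $\bH$-bundle if and only if its obstruction class in $H^2(S,\cO)$ vanishes, and then $H^1(S,\cO)$ acts transitively on the isomorphism classes of lifts. The class and the action commute with pullback \cite[III.3.4, IV.4.2]{Gir}.
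\item[(E)] Let $(R,\fm)$ be a complete Noetherian local ring, $S$ a proper $R$-scheme, and $S'$ a separated $R$-scheme of finite type. A compatible system of $R$-morphisms $S_{R/\fm^i}\to S'_{R/\fm^i}$ comes from a unique $R$-morphism $S\to S'$ \cite[Thm.~5.4.1]{EGA}.
\end{enumerate}

\subsection{Main result}
\begin{theorem}\label{th:main}
Let $X$ be a $\Lambda$-scheme, and let $x\in X$ be a point at which $X$ is smooth over $\Lambda$. A $\bG$-bundle over $\cO_{X,x}$ that is trivial over the fraction field of $\cO_{X,x}$ is trivial.
\end{theorem}

\begin{remarks*}
$\bullet$ Theorem~\ref{th:main} contains~\cite[Thm.~1]{Fed}, since every split reductive $\cO_{X,x}$-group scheme comes from some $\bG$ as above.

$\bullet$ The residue field of $\Lambda$ may be finite or imperfect. The proof does not use any previously known case of the conjecture, not even the one-dimensional case.
\end{remarks*}

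We deduce Theorem~\ref{th:main} from two statements. The first is~\cite[Thm.~2]{Fed}, of which we include a brief proof.

\begin{theorem}\label{th:A1}
Let $R$ be a Noetherian local ring. A $\bG$-bundle $\cF$ over $\A^1_R$ that is trivial over $R[t]_h$ for some monic $h\in R[t]$ is trivial.
\end{theorem}

The second is purely geometric.

\begin{theorem}\label{th:geom}
Let $X$ be a smooth $\Lambda$-scheme and $Z\subset X$ a closed subscheme of codimension at least two. Let $R$ be a local ring, and let $\delta\colon\spec R\to X$ send the closed point to a closed point $x$ of $Z_b$. Then there are an affine scheme $C$, morphisms
\[
    \A^1_R\xleftarrow{\ e\ }C\xrightarrow{\ q\ }X,
\]
and a closed subscheme $Z'\subset\A^1_R$ finite over $R$ such that
\begin{enumerate}
\item[(i)] $e$ is \'etale, and $e^{-1}(Z')\to Z'$ is an isomorphism;
\item[(ii)] $q^{-1}(Z)=e^{-1}(Z')$;
\item[(iii)] $\delta=q\circ\Delta$ for some morphism $\Delta\colon\spec R\to C$.
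\end{enumerate}
\end{theorem}

\subsection{Outline of the paper and sources of the argument}
Theorem~\ref{th:A1} is proved in Section~\ref{sect:A1} and Theorem~\ref{th:geom} in Section~\ref{sect:curves}. In Section~\ref{sect:end} we reduce a generically trivial bundle to $\bU$ away from a subset $Z$ of codimension at least two, pull it back along $q$, descend it along $e$, and apply Theorem~\ref{th:A1}.

Passing to the affine line by patching goes back to~\cite{CTO}. The idea of gaining a codimension by means of a Borel subgroup is Fedorov's~\cite{Fed}. Section~\ref{sect:A1} follows his plan, with Zariski gluing in place of formal gluing and a standard deformation argument in place of the affineness of $\mathbf{GL}_n/\bG$. Keeping the reduction to $\bU$ and descending it (Lemma~\ref{lm:descent}) is due to \v{C}esnavi\v{c}ius~\cite[Lemma~7.2]{Ces}. Diagrams like the one in Theorem~\ref{th:geom} occur in the work of Panin; see~\cite[Sect.~1]{PS}. Proposition~\ref{pr:chart} is a variant of the lemmas of Quillen~\cite[\S7, Lemma~5.12]{Qui} and Lindel~\cite{Lin}; similar maps to $\A^n_\Lambda$, with $Z$ a divisor, are the first step in~\cite{GL,PS}.

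To our knowledge, the new point is the use of Lemma~\ref{lm:curve} in place of both the fibration and the embedding. The exponents in that lemma are those of Nagata's proof of Noether normalization. The way the curve avoids $Y$ recalls the Gromov--Winkelmann method for complements of codimension two subsets of affine space~\cite{Win}. A graph that meets the zero section over a bad locus is also used, on a different surface, in~\cite{Liu}.

\section{Bundles over the affine line: Proof of Theorem~\ref{th:A1}}\label{sect:A1}

\subsection{Reduction to the unipotent radical}
The next lemma will be applied to the affine line over a field here, and to $X$ in Section~\ref{sect:end}.

\begin{lemma}\label{lm:U}
Let $\cG$ be a generically trivial $\bG$-bundle over an integral regular affine scheme $S$. There are a closed subset $Z\subset S$ of codimension at least two and finitely many line bundles on $S$ such that $\cG$ reduces to $\bU$ over $W-Z$ for every open $W\subset S$ on which these line bundles are trivial.
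\end{lemma}
\begin{proof}
A generic section of $\cG$ gives a generic section of $\cG/\bB$. By (A) and the valuative criterion, the latter is defined outside a closed subset $Z$ of codimension at least two. So $\cG|_{S-Z}$ is induced from a $\bB$-bundle $\cB$. The $\bT$-bundle $\cB/\bU$ amounts to finitely many line bundles on $S-Z$, and these extend to $S$ because $S$ is regular. Over an open subset of $S-Z$ on which they are trivial, $\cB/\bU$ has a section, that is, $\cB$ reduces to $\bU$.
\end{proof}

\subsection{Rigidity over the projective line}
In the rest of this section, $R$ is a Noetherian local ring with maximal ideal $\fm$ and residue field $k$. The following statement of Horrocks type is well known; compare~\cite[Prop.~2.2]{Fed} and~\cite[Prop.~3.1]{CF}.

\begin{proposition}\label{pr:rigid}
A $\bG$-bundle $\cH$ over $\P^1_R$ that is trivial over $\P^1_k$ and over the section at infinity is trivial.
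\end{proposition}
\begin{proof}
Fix a section $\epsilon$ of $\cH$ at infinity. For any $R$-algebra $R'$ we have $\bG(\P^1_{R'})=\bG(R')$, because $\bG$ is affine. Hence, if $\cH$ has a section over $\P^1_{R'}$, it has exactly one that equals $\epsilon$ at infinity. Call that section normalized.

There is a section for $R'=R/\fm^i$, by induction on $i\ge1$. Indeed, since $\cH$ is smooth, the local lifts of a section from $R/\fm^i$ to $R/\fm^{i+1}$ form a torsor under $\cO_{\P^1_k}\otimes_k\Lie\bG_k\otimes_k\fm^i/\fm^{i+1}$, and $H^1(\P^1_k,\cO)=0$. The normalized sections are compatible, so by (E) they come from a normalized section over the completion $\widehat R$. Its two pullbacks to $\widehat R\otimes_R\widehat R$ are normalized, hence equal. By faithfully flat descent it is defined over $R$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:A1}}
Let $R\langle t\rangle$ be the localization of $R[t]$ at the set of monic polynomials. By assumption, $\cF$ has a section $\sigma$ over $R\langle t\rangle$. Reducing it modulo $\fm$, we see that $\cF|_{\A^1_k}$ is generically trivial. Since $k[t]$ is a principal ideal domain, Lemma~\ref{lm:U} and (C) show that $\cF|_{\A^1_k}$ has a section $\tau$.

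A nonzero element of $k(t)$ is a nonzero constant times a ratio of monic polynomials, so it lifts to a unit of $R\langle t\rangle$. By (B), the map $\bG(R\langle t\rangle)\to\bG(k(t))$ is therefore surjective. Multiplying $\sigma$ by an element of $\bG(R\langle t\rangle)$, we may assume that its reduction agrees with $\tau$.

The new $\sigma$ is defined over $R[t]_h$ for some, possibly different, monic $h$. The set $D=\{h=0\}$ is closed in $\P^1_R$. Use $\sigma$ to glue $\cF$ to the trivial bundle over $\P^1_R-D$. The resulting bundle over $\P^1_R$ is trivial at infinity. It is trivial over $\P^1_k$ as well, because there $\tau$ and the unit section agree on the overlap. By Proposition~\ref{pr:rigid} it is trivial, and so is its restriction $\cF$.\qed

\section{Polynomial curves: Proof of Theorem~\ref{th:geom}}\label{sect:curves}

\subsection{A curve avoiding a subset of codimension two}
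We begin with the construction in affine space.

\begin{lemma}\label{lm:curve}
Let $R$ be a local ring with residue field $k$, let $n\ge1$, and let $h\in R[t_1,\dotsc,t_n]$ be monic in $t_n$. Let $Y\subset\A^n_k$ be a closed subset of dimension at most $n-2$ on which $h$ vanishes, and let $a\in R^n$ be a point whose reduction is not in $Y$. Then there is an $R$-morphism $\gamma\colon\A^1_R\to\A^n_R$ such that $\gamma(0)=a$, the polynomial $h\circ\gamma\in R[t]$ is monic, and $\gamma(\A^1_k)\cap Y=\emptyset$.
\end{lemma}
\begin{proof}
A translation keeps $h$ monic in $t_n$, so we may assume that $a=0$. The projection of $Y$ to $\A^{n-1}_k$ is not dense, so some nonzero $g\in k[t_1,\dotsc,t_{n-1}]$ vanishes on $Y$. (If $n=1$, then $Y=\emptyset$ and we take $g=1$.) Choose $N$ larger than the total degrees of $g$ and $h$, and put
\[
    \psi(s,t)=\bigl(s^N,s^{N^2},\dotsc,s^{N^{n-1}},\,ts^{N^n}\bigr).
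\]
Let $\bar k$ be an algebraic closure of $k$, and let $\Sigma=\{(s,t)\in\bar k^2\mid\psi(s,t)\in Y(\bar k)\}$.

The set $\Sigma$ is finite. Indeed, distinct monomials of $g$ become distinct powers of $s$, so $g(s^N,\dotsc,s^{N^{n-1}})$ is a nonzero polynomial, and only finitely many values of $s$ occur in $\Sigma$. The value $s=0$ does not occur, because $\psi(0,t)=0\notin Y$. For each $s\ne0$ only finitely many $t$ occur, because $h$ is monic in $t_n$.

Choose a monic $P\in R[t]$ with $P(0)=0$ whose reduction vanishes at the second coordinate of every point of $\Sigma$. Set
\begin{equation}\label{eq:gamma}
    \gamma(t)=\psi(P(t),t)=\bigl(P^N,P^{N^2},\dotsc,P^{N^{n-1}},\,tP^{N^n}\bigr).
\end{equation}
Then $\gamma(0)=0$. If $\gamma(c)\in Y(\bar k)$ for some $c\in\bar k$, then $(P(c),c)\in\Sigma$. Hence $P(c)=0$ and $\gamma(c)=0\notin Y$, a contradiction.

Finally, write $h=t_n^r+\sum_{j<r}h_j(t_1,\dotsc,t_{n-1})t_n^j$. Each $h_j\circ\gamma$ has degree at most $N^n\deg P$, which is less than the degree of $tP^{N^n}$. So $h\circ\gamma$ has the same leading term as the monic polynomial $(tP^{N^n})^r$.
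\end{proof}

\begin{remark}
When $k$ is finite, $Y$ may contain all rational points except the reduction of $a$. Then $\gamma$ must be constant on $\A^1(k)$. This is why we do not ask for $\gamma$ to be a line, or even an embedding.
\end{remark}

\subsection{A map to affine space}\label{sect:setup}
Let $X$, $Z$, $\delta$ and $x$ be as in Theorem~\ref{th:geom}. We may replace $X$ by any neighborhood of $x$. So assume that $X$ is affine and has an \'etale $\Lambda$-morphism $u$ to an affine space over $\Lambda$. Choose a closed embedding $\iota\colon X\to\A^m_\Lambda$ over $\Lambda$ whose last coordinate is the constant $1$, and replace
\[
    (X,\ Z,\ \delta,\ u)\quad\text{by}\quad
    \bigl(X\times\A^m,\ Z\times\A^m,\ (\delta,\iota\circ\delta),\ u\times\mathrm{id}\bigr).
\]
It suffices to prove the theorem for the new data, as we can compose $q$ with the projection to the old $X$. The new point $x$ is the image of the old one under the graph of $\iota$. It is closed, and its residue field is generated over $k(b)$ by the last $m$ coordinates. Shrinking $X$ once more, we arrive at the following situation:
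\begin{itemize}
\item $X=\spec A$, and $u=(u_1,\dotsc,u_n)\colon X\to\A^n_\Lambda$ is \'etale, with $n\ge1$;
\item $k(u(x))=k(x)$ and $u_n(x)=1$;
\item every irreducible component of $Z_b$ contains $x$.
\end{itemize}
Since $Z$ has codimension at least two in $X$, we have $\dim Z_b\le n-1$, and the generic fiber of $Z$ has dimension at most $n-2$.

\begin{proposition}\label{pr:chart}
In this situation there are a $\Lambda$-morphism $\phi\colon X\to\A^n_\Lambda$, a polynomial $h\in\Lambda[t_1,\dotsc,t_n]$ monic in $t_n$, and a closed subset $Y\subset\A^n_\Lambda$ contained in $\phi(Z)$ such that
\begin{enumerate}
\item[(i)] $h\circ\phi$ is zero on $Z$;
\item[(ii)] over $\A^n_\Lambda-Y$, the morphism $\phi$ is \'etale at the points of $Z$, and $\phi|_Z$ is a closed embedding;
\item[(iii)] $\phi(x)\notin Y$ and $\dim Y_b\le n-2$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{The first $n-1$ coordinates.} Embed $X$ as a closed subscheme of $\A^l_\Lambda=\{T_0\ne0\}\subset\P^l_\Lambda$. Let $\overline Z$ be the schematic closure of $Z$, and put $Z_\infty=\overline Z\cap\{T_0=0\}$. We claim that $\dim(Z_\infty)_b\le n-2$. Let $W$ be an irreducible component of $Z$, with reduced closure $\overline W$. If $W\subset X_b$, then $\dim(\overline W-W)<\dim W\le n-1$. Otherwise $\overline W$ is flat and projective over $\Lambda$, so its closed fiber has the same dimension as its generic fiber, which is at most $n-2$. This proves the claim.

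Applying graded prime avoidance $n-1$ times over $k(b)$ and lifting coefficients, we find forms $F_1,\dotsc,F_{n-1}\in\Lambda[T_1,\dotsc,T_l]$ of positive degrees with no common zero on $(Z_\infty)_b$. As $Z_\infty$ is proper over $\Lambda$, they have no common zero on $Z_\infty$. Let $\fm_x\subset A$ be the ideal of $x$; then $A/\fm_x^2$ is a finite $\Lambda$-module. Replacing the $F_i$ by powers, we may assume that they have a common degree $d$, so large that the polynomials of degree less than $d$ surject onto $A/\fm_x^2$. Hence there are polynomials
\[
    f_i=F_i+(\text{terms of degree}<d)\quad\text{with}\quad f_i\equiv u_i\pmod{\fm_x^2},\qquad 1\le i\le n-1.
\]
The form $T_0^d$ and the degree $d$ homogenizations of the $f_i$ have no common zero on $\overline Z$. They define a proper morphism $\overline Z\to\P^{n-1}_\Lambda$, under which the preimage of $\A^{n-1}_\Lambda$ is $Z$. Thus $p=(f_1,\dotsc,f_{n-1})\colon Z\to\A^{n-1}_\Lambda$ is proper and affine, that is, finite.

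\emph{The last coordinate.} The fiber $p^{-1}(p(x))$ consists of finitely many closed points. By the Chinese remainder theorem, there is $f_n\in A$ that is congruent to $u_n$ modulo $\fm_x^2$ and vanishes at all points of this fiber other than $x$. Put $\phi=(f_1,\dotsc,f_n)$. Then $\phi|_Z$ is finite, and an equation of integral dependence for $f_n|_Z$ over $\Lambda[t_1,\dotsc,t_{n-1}]$ is a polynomial $h$ satisfying (i).

Since $f_i\equiv u_i\pmod{\fm_x^2}$ for all $i$, the morphisms $\phi$ and $u$ have the same value and the same differential at $x$. So $\phi$ is \'etale at $x$, and the point $y=\phi(x)$ has $k(y)=k(x)$. As $f_n(x)=1$, the choice of $f_n$ shows that $x$ is the only point of $Z$ over $y$. Therefore the scheme-theoretic fiber of $\phi|_Z$ over $y$ is $\spec k(y)$.

\emph{The set $Y$.} Let $M$ be the cokernel of $\phi^*\colon\Lambda[t_1,\dotsc,t_n]\to\Gamma(Z,\cO_Z)$, a finite $\Lambda[t_1,\dotsc,t_n]$-module. Set
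\[
    Y=\Supp M\ \cup\ \phi\bigl(\{z\in Z\mid\phi\text{ is not \'etale at }z\}\bigr).
\]
This set is closed, lies in $\phi(Z)$, and satisfies (ii). We have just seen that $M\otimes k(y)=0$ and that $\phi$ is \'etale at the only point of $Z$ over $y$. By Nakayama's lemma, $y\notin Y$. The closed subset $Z_b\cap\phi^{-1}(Y)$ of $Z_b$ thus misses $x$, so it contains no irreducible component of $Z_b$, and its dimension is at most $n-2$. It surjects onto $Y_b$, which gives (iii).
\end{proof}

\subsection{End of the proof of Theorem~\ref{th:geom}}
We work in the situation of Section~\ref{sect:setup} and take $\phi$, $h$, $Y$ from Proposition~\ref{pr:chart}. Through $\delta$, the ring $R$ is a $\Lambda$-algebra, and its residue field $k$ is an extension of $k(b)$. Apply Lemma~\ref{lm:curve} to $h$, to $Y_b\times_{k(b)}k$, and to $a=\phi\circ\delta\in R^n$. View the resulting curve as a morphism $\gamma\colon\A^1_R\to\A^n_\Lambda$. Then $\gamma^{-1}(Y)$ is a closed subset of the finite $R$-scheme $\{h\circ\gamma=0\}$ and does not meet the closed fiber. Hence $\gamma^{-1}(Y)=\emptyset$.

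Form the Cartesian square of affine schemes
\[
\begin{CD}
C_0 @>q>> X\\
@VeVV @VV\phi V\\
\A^1_R @>\gamma>> \A^n_\Lambda,
\end{CD}
\]
and put $Z_0=q^{-1}(Z)$. By Proposition~\ref{pr:chart}(ii) and base change, $e$ is \'etale on an open neighborhood $C_1$ of $Z_0$ and maps $Z_0$ isomorphically onto a closed subscheme $Z'\subset\A^1_R$. The monic polynomial $h\circ\gamma$ is zero on $Z'$, so $Z'$ is finite over $R$.

Now $Z_0$ is a section of the \'etale morphism $C_1\cap e^{-1}(Z')\to Z'$, hence an open subscheme of its source. After shrinking $C_1$ around $Z_0$, we have $C_1\cap e^{-1}(Z')=Z_0$. The closed subsets $Z_0$ and $C_0-C_1$ of the affine scheme $C_0$ are disjoint, so some function equals $1$ on the first and $0$ on the second. Let $C$ be the locus where this function is invertible. It is affine and $Z_0\subset C\subset C_1$, so (i) and (ii) hold.

Finally, since $\gamma(0)=\phi\circ\delta$, the pair $(\delta,0)$ defines a morphism $\Delta\colon\spec R\to C_0$. It sends the closed point into $Z_0$, because $x\in Z$. Thus it factors through $C$, which gives (iii).\qed

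\section{End of the proof of Theorem~\ref{th:main}}\label{sect:end}

\subsection{Descent to the affine line}
The following lemma is essentially contained in~\cite[Sect.~7]{Ces}.

\begin{lemma}\label{lm:descent}
Let $e\colon C\to S$ be an \'etale morphism of Noetherian affine schemes, and let $Z'\subset S$ be a closed subscheme such that $e^{-1}(Z')\to Z'$ is an isomorphism. Put $V=S-Z'$ and $V'=e^{-1}(V)$. If a $\bG$-bundle $\cE$ over $C$ reduces to $\bU$ over $V'$, then $\cE\simeq e^*\cF$ for a $\bG$-bundle $\cF$ over $S$ that reduces to $\bU$ over $V$.
\end{lemma}
\begin{proof}
Write $S=\spec A$ and $C=\spec A'$, and let $J\subset A$ be the ideal of $Z'$. For an $A$-module $M$, the map $M\to M\otimes_AA'$ is bijective if $JM=0$. By flatness and passage to direct limits, it is bijective whenever each element of $M$ is killed by a power of $J$. This applies to $M=H^i(V,\cO)$ for $i\ge1$, since $M_f=H^i(\spec A_f,\cO)=0$ for all $f\in J$. By flat base change,
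\begin{equation}\label{eq:excision}
    e^*\colon H^i(V,\cO)\to H^i(V',\cO)\quad\text{is bijective for }i\ge1.
\end{equation}

We claim that every $\bU$-bundle over $V'$ is a pullback from $V$. By (C) and induction, it suffices to pass this property from $\bQ$ to $\bH$ in a central extension $1\to\Ga\to\bH\to\bQ\to1$. Let $\cH'$ be an $\bH$-bundle over $V'$, and choose a $\bQ$-bundle $\cQ$ over $V$ with $e^*\cQ\simeq\cH'/\Ga$. We use (D) and~\eqref{eq:excision}. The obstruction class of $\cQ$ vanishes over $V'$, hence over $V$, so $\cQ$ lifts to an $\bH$-bundle $\cH$. The lifts $e^*\cH$ and $\cH'$ of $e^*\cQ$ differ by a class in $H^1(V',\cO)$. Twisting $\cH$ by the corresponding class in $H^1(V,\cO)$, we get $e^*\cH\simeq\cH'$. The claim follows.

Thus $\cE|_{V'}\simeq e^*\cF_V$ for a $\bG$-bundle $\cF_V$ over $V$ that reduces to $\bU$. The schemes $V$ and $C$ form an \'etale cover of $S$, and each fiber power of $C$ over $S$ is the union of two open subsets: the diagonal and the preimage of $V$. So this isomorphism extends, by the identity on the diagonal, to a descent datum on the pair $(\cF_V,\cE)$. \'Etale descent gives $\cF$.
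\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
Replacing $\Lambda$ by its fraction field if necessary, we may assume that $x\in X_b$. After shrinking $X$, it is integral, affine and smooth, and our bundle extends to a generically trivial $\bG$-bundle $\cG$ over $X$. The ring $\cO_{X,x}$ is a localization of the local ring of $X$ at a closed point of $X_b$, so we may assume that $x$ is closed. Put $R=\cO_{X,x}$, and let $\delta\colon\spec R\to X$ be the canonical morphism. We must show that $\delta^*\cG$ is trivial.

By Lemma~\ref{lm:U}, after shrinking $X$ around $x$ again, $\cG$ reduces to $\bU$ outside a closed subscheme $Z$ of codimension at least two. If $x\notin Z$, then $\delta^*\cG$ is trivial by (C). Otherwise take $C$, $e$, $q$, $Z'$ and $\Delta$ from Theorem~\ref{th:geom}. The bundle $q^*\cG$ reduces to $\bU$ outside $q^{-1}(Z)=e^{-1}(Z')$. By Lemma~\ref{lm:descent}, we have $q^*\cG\simeq e^*\cF$ for a $\bG$-bundle $\cF$ over $\A^1_R$ that reduces to $\bU$ outside $Z'$.

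Since $Z'$ is finite over $R$, some monic $h\in R[t]$ vanishes on it. By (C), the bundle $\cF$ is trivial over $R[t]_h$, so it is trivial by Theorem~\ref{th:A1}. Therefore
\[
    \delta^*\cG=\Delta^*q^*\cG\simeq\Delta^*e^*\cF
\]
is trivial.\qed

\end{document}
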